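\documentclass[amsmath,amssymb,prl,onecolumn,nofootinbib]{revtex4}
\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\Gi}{\operatorname{Gi}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Pulse-Length and Parity Shifts of the Effective Mass\\ in Multiphoton Pair Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective mass signatures of pair production in a Gaussian electric field pulse are derived from quantum kinetic theory, for large photon number $n$ and any fixed Keldysh parameter. The momentum distribution is obtained in terms of Airy functions, with an error bound that is uniform up to exponentially long pulse durations $\tau$. The mass read off from an $n$-photon peak of the particle yield agrees neither with the customary effective mass model nor with the Floquet quasienergy. It lies below the latter by an explicit term of order $\tau^{-2/3}$. For pulses of many more than $n^2$ cycles this law persists for odd $n$, whereas the even peaks settle above the quasienergy, at a distance independent of $\tau$.
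\end{abstract}

\maketitle

\textit{Introduction.}--An effective mass is only as well defined as the procedure that measures it. In a crystal, the band structure gives it a meaning that does not depend on the probe, because the medium is periodic and permanent. An electron in a laser pulse is dressed by a medium that is switched on and off, and its mass shift depends on how this is done \cite{Harvey}.

Kohlf\"urst, Gies and Alkofer \cite{KGA} proposed to measure the dressed mass through pair production in an oscillating electric field of strength $\varepsilon$ and frequency $\omega$. They solved quantum kinetic theory (QKT) numerically. They then described the peaks of the yield, the peaks in momentum $q$, and the closing of $n$-photon channels by the model
\begin{equation}
 \frac{n\omega}{2}=\sqrt{m_*^2+q^2},\qquad m_*=m\sqrt{1+\frac{1}{2\gamma^2}},\qquad \gamma=\frac{m\omega}{e\varepsilon}.
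 \label{model}
\end{equation}
They also found features beyond the model: a substructure of the peaks, jumps of their positions, and a dependence on the parity of $n$. The model has been extended to other polarizations \cite{Li} and remains in use \cite{Olugh}. Pulse-shape and threshold effects have been studied numerically in \cite{APS,KK}.

For a periodic field, the resonances have long been known to be fixed by the quasienergy, which at large $n$ is the cycle-averaged energy. The tunneling exponent and the interference between half cycles are known as well \cite{BI,Popov,NN,Mocken}, see also \cite{Otto,Baksheev,Lozanov}. For pulses, one has sums over complex turning points \cite{DD,Taya} and Landau-Zener transfer matrices \cite{FLB}. Rigorous versions exist for a fixed number of turning points \cite{JMP}. Airy functions generated by a pulse envelope are familiar from nonlinear Compton scattering \cite{NF,Seipt,Malakhov}, where the Volkov states provide the amplitude as an explicit integral. No such integral is available in the present problem. The amplitude is exponentially small, and the number of relevant turning points grows with the pulse length.

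In this Letter, we determine which mass the observables of \cite{KGA} measure. We work at large $n$ and arbitrary fixed $\gamma$, so that no expansion in the field amplitude is made. We first derive the momentum distribution, \Eqref{spectrum}, with an error bound that is uniform in the number of cycles. From it we obtain the shape of the peaks of the yield, \Eqref{shape}, and their positions, Eqs.~\eqref{odd} and \eqref{even}. To our knowledge these four results are new. The shifts they describe are absent from both the model \eqref{model} and the quasienergy resonance condition.

\textit{Electric field pulse.}--We use the field of \cite{KGA},
\begin{equation}
 E(t)=\varepsilon\, e^{-t^2/2\tau^2}\cos\omega t,\qquad A(t)=-\int_0^tE\,dt' .
\end{equation}
We set $m=1$ and define $a=e\varepsilon/\omega=1/\gamma$, $\eta=1/(\omega\tau)$ and $L=\omega^{3/2}\tau$. The parameter $L$ will turn out to count the cycles that contribute to pair production. Our regime is
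\begin{equation}
 a_1\le a\le a_2,\qquad \omega\le\omega_0,\qquad 1\le L\le e^{c_0/\omega}.
 \label{regime}
\end{equation}
Here $0<a_1<a_2$ and a momentum bound $q_0>0$ may be chosen freely. They determine the small constants $\omega_0$ and $c_0$. Generic positive constants $c,C$, and those implied by $O(\cdot)$, never depend on $\omega$ or $\tau$.

In terms of $x=\omega t$ and the envelope $b(x)=ae^{-\eta^2x^2/2}$, the kinetic momentum is
\begin{equation}
 p=q-eA=q+b\sin x+b'\cos x+O(\eta^2).
 \label{p}
\end{equation}
This holds uniformly in any fixed strip around the real axis. It follows from three integrations by parts, since $b''$ and $\int|b'''|\,dx$ are $O(\eta^2)$.

\textit{Quantum Kinetic Theory.}--At zero transverse momentum, the kinetic equations are \cite{QKT,KGA}
\begin{equation}
 \dot F=WG,\qquad \dot G=W(1-F)-2wH,\qquad \dot H=2wG,
\end{equation}
with $w=\sqrt{1+p^2}$, $W=eE/w^2$ and vanishing initial data. We write $F(q)$ for the final distribution and $N=\int F(q)\,dq/2\pi$ for the yield. The equations are solved by $F=2|\beta|^2$ and $G+iH=2\alpha\bar\beta$, where
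\begin{equation}
 \alpha'=\frac{iw}{\omega}\alpha-g\beta,\qquad \beta'=-\frac{iw}{\omega}\beta+g\alpha,\qquad g=\frac{p'}{2w^2},
 \label{ab}
\end{equation}
and initially $|\alpha|=1$, $\beta=0$. With $\theta=\arctan p$, the spinor $\psi=e^{i\theta\sigma_2/2}(\alpha,\beta)^T$ obeys
\begin{equation}
 \psi'=\frac{i}{\omega}(\sigma_3-p\,\sigma_1)\psi .
 \label{dirac}
\end{equation}
Hence $\psi$ is holomorphic in $x$, and the determinant of two solutions is constant.

We need one estimate for complex $x$. The ratio $r=\beta/\alpha$ satisfies
\begin{equation}
 r'=-\frac{2iw}{\omega}r+g(1+r^2),\qquad (\ln\alpha)'=\frac{iw}{\omega}-gr .
 \label{ric}
\end{equation}
Call a path of bounded length \textit{descending} if $\im(w\,dx)\le-c|dx|$ along it, and $g$, $1/w$ and their derivatives are bounded. Let $r=0$ at its starting point, and let $l$ be the arc length. Then
\[
 |r(l)|\le\int_0^le^{-2c(l-l')/\omega}|g|(1+|r|^2)\,dl' ,
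\]
so that $|r|\le C\omega\sup|g|$ for small $\omega$. The difference $r+i\omega g/2w$ obeys the same damped equation with a source of order $\omega$. Therefore
\begin{equation}
 r=-\frac{i\omega g}{2w}+O\big(\omega^2+\omega e^{-cl/\omega}\big),\qquad (\ln\alpha)'=\frac{iw}{\omega}+O(\omega).
 \label{wkb}
\end{equation}

\textit{Effective mass.}--We cut the pulse into half cycles $|x-k\pi|\le\pi/2$ and assign an exact transfer matrix to each. As in the exact WKB method \cite{GG,Watanabe}, its small entry will be computed as a Wronskian.

After a shift to the origin, $p$ is close to $q+b\sin x$, with a constant $b$ of either sign. Fix a height $h\ge2$. On the lines $x=\pm\pi/2+iy$, $0\le y\le h$, the energy $w$ is close to a real number $\ge1$. These lines are thus descending when traversed downward. Let $\psi_\pm$ be the solution with $\beta=0$ at $\pm\pi/2+ih$, normalized by $|\psi_\pm|=1$ and $\alpha>0$ at $\pm\pi/2$. On the real axis, $\psi_\pm$ and $\psi_\pm^c=-i\sigma_2\bar\psi_\pm$ form an orthonormal basis of solutions. Coefficients in the left basis are mapped to those in the right basis by
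\begin{equation}
 \begin{pmatrix}X&-\bar B\\ B&\bar X\end{pmatrix}\in SU(2),\qquad X=\psi_+^\dagger\psi_-=|X|e^{i\varphi},\qquad B=\det(\psi_+,\psi_-).
 \label{transfer}
\end{equation}
The right basis of one half cycle is the left basis of the next.

Let $|q|\le q_0$ and $a_1/4\le|b|\le2a_2$. To find $\varphi$, we follow $\psi_-$ down the left line and leave it along $x=s+i\delta(\pi/2-s)/w(s)$, $|s|\le\pi/2$. On this curve $\im(w\,dx)=[-\delta+O(\delta^2)]\,ds$, so it is descending for small fixed $\delta$. At $x=\pi/2$ we have $X=\alpha_+\alpha_-(1+\bar r_+r_-)$. Inserting \Eqref{wkb} into \Eqref{ric} and moving the explicit integral back to the real axis gives
\begin{equation}
 \omega\varphi=\int_{-\pi/2}^{\pi/2}\Big(w+\frac{\omega^2p'^2}{8w^5}\Big)dx+O(\omega^3).
 \label{phi}
\end{equation}

To find $B$, we continue $\psi_-$ along the arc $x=s+i(h-\cos s)$, $|s|\le\pi/2$. There $w=-\frac i2|b|e^{-ix}[1+O(e^{-h})]$, and thus
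\[
 \im(w\,dx)=-|w|\,[\cos s+\sin^2s+O(e^{-h})]\,ds .
\]
Since $\cos s+\sin^2 s\ge1$, the arc is descending for large fixed $h$. It ends on the second sheet, where $w$ and $\theta$ have become $-w$ and $\theta-\pi\sgn b$. The continued $\alpha_-$ therefore equals $\beta_-\sgn b$ on the first sheet. At the endpoint $\beta_+=0$, so that $B=\alpha_+\beta_-$. By \Eqref{wkb},
\begin{equation}
 B=\sgn(b)\,e^{-\Sigma/\omega},\qquad \Sigma=-i\int_{\mathcal C}w\,dx+O(\omega^2).
 \label{B}
\end{equation}
The contour $\mathcal C$ runs up the left line, along the arc, and down the right line on the second sheet.

All these paths remain descending under small complex changes of $p$ and of $\ln\omega$. The solution of \Eqref{ric} depends holomorphically on such changes, and so does its Schwarz reflection. By Cauchy's estimates, $\omega\varphi$ and $\Sigma$ have bounded derivatives of every order with respect to $p$ and $\ln\omega$. The remainders in Eqs.~\eqref{phi} and \eqref{B} keep their order under these derivatives. There are also two exact symmetries. The map $\psi(x)\to\overline{\psi(-\bar x)}$ shows that $p(x)\to p(-x)$ sends $(X,B)$ to $(X,-\bar B)$. The map $\beta\to-\beta$ shows that $p\to-p$ sends $(X,B)$ to $(X,-B)$.

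For the periodic field $p=q+b\sin x$ with $b>0$, we define three real functions of $(q,b)$ by $\varphi=\pi\cE/\omega$ and $\Sigma=\cS+i\omega\chi$. By the symmetries, $\cE$ and $\cS$ are even in $q$ and $\chi$ is odd. We push the arc to $i\infty$, where $w+p\to0$. With $\langle\cdot\rangle$ the cycle average, this yields
\begin{gather}
 \cE=\langle w\rangle+\frac{\omega^2}{8}\Big\langle\frac{p'^2}{w^5}\Big\rangle+O(\omega^3),\qquad
 \cS=S+O(\omega^2),\qquad \chi=\frac{\pi q}{\omega}+O(\omega q),
 \label{data}\\
 S(q,b)=\int_0^\infty\Big[\sum_\pm\sqrt{1+(q\pm b\cosh y)^2}-2b\cosh y\Big]dy .
 \label{S}
\end{gather}
The leading terms are those of the periodic theory \cite{BI,Popov,NN}. The transfer matrix of a full period differs from $e^{2i\varphi\sigma_3}$ by $O(|B|)$. Thus $\cE$ is the Floquet quasienergy, up to exponentially small terms.

The integrand of \Eqref{S} is positive, strictly decreasing in $b$, and even and strictly convex in $q$. Moreover, $\partial_q^2\langle w\rangle=\langle w^{-3}\rangle>0$, and $\partial_b\langle w\rangle=\langle(p/w)\sin x\rangle>0$ because $p/w$ increases with $p$. For small $\omega$ these signs carry over to $\cS$ and $\cE$. The quantities that will enter the observables are
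\begin{equation}
 M=\cE(0,a),\qquad \frac1\mu=\partial_q^2\cE(0,a),\qquad D=a\,\partial_a\cE(q,a),\qquad \Gamma=\Big(\frac{D}{\tau^2}\Big)^{1/3}.
 \label{masses}
\end{equation}
At $q=0$ and up to $O(\omega^2)$, they are given by complete elliptic integrals of modulus $a/\sqrt{1+a^2}$,
\begin{equation}
 M=\frac2\pi\sqrt{1+a^2}\;\mathbf E,\qquad D=M-\frac{2\mathbf K}{\pi\sqrt{1+a^2}},\qquad \mu=\frac{1+a^2}{M}.
 \label{elliptic}
\end{equation}

For the flanks of the pulse an upper bound suffices. Let $q$ be any real number, $|b|\le a_2$, and $p=q+b\sin x+O(\eta)$. By \Eqref{wkb}, $|\psi_\pm|\le C\exp(-\int_0^h\re w\,dy/\omega)$ at $\pm\pi/2+ih$. Along the straight segment between these points, \Eqref{dirac} lets $\ln|\psi_-|$ grow by at most $\int|\im p|\,dx/\omega=[2|b|\sinh h+O(\eta)]/\omega$. Hence
\begin{equation}
 |B|\le C\exp\big(-[S_h(q,|b|)-C\eta]/\omega\big),
 \label{crude}
\end{equation}
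where $S_h$ is the integral \eqref{S} cut off at $y=h$. We choose $h$ so large that $S_h(q,a/2)>S(q,a)$ for $|q|\le q_0$, and $S_h(q_0,a)>S(0,a)$.

\textit{Momentum distribution.}--From now on, $\cE$, $\cS$ and $\chi$ depend on time through $b=ae^{-t^2/2\tau^2}$. The $n$-photon process is resonant at the times $\pm t_n$ with $2\cE(t_n)=n\omega$. These are real or imaginary according to the sign of $d_n=2\cE(q,a)/\omega-n$. We define
\begin{gather}
 \tfrac23|\zeta_n|^{3/2}=\Big|\int_0^{t_n}(2\cE-n\omega)\,dt\Big|,\qquad \sgn\zeta_n=\sgn d_n,\\
 \cA_n=2\omega\,\bigg|\frac{\zeta_n}{\dot\cE(t_n)^2}\bigg|^{1/4}e^{-\cS(t_n)/\omega}\,T_n(t_n)\,\Ai(-\zeta_n),
 \label{An}
\end{gather}
where $T_n=\cos\chi$ for odd $n$ and $T_n=\sin\chi$ for even $n$. For $d_n\to0$ the fourth root tends to $1/\Gamma$. We will show that, uniformly in the regime \eqref{regime} and for $|q|\le q_0$,
\begin{equation}
 \sqrt{\frac{F(q)}{2}}=\Big|\sum_{n\ \rm odd}\cA_n-i\sum_{n\ \rm even}\cA_n\Big|+O\big(e^{-S(q,a)/\omega}\big).
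 \label{spectrum}
\end{equation}
The sums extend over $\omega|d_n|\le c_1$, with $c_1$ so small that $|b(t_n)-a|\le a/5$. The peaks of the first term are of order $L^{2/3}e^{-S/\omega}$, so the error relative to them is $O(L^{-2/3})$.

We first remove the outer parts of the pulse. For $|x|>\tau$, the change of $|\beta|$ is bounded by $\int|g|\,dx\le C\tau e^{-1/2\omega^2}/(1+q^2)$, and the same bound holds for $r_\pm$. The remaining evolution is a product of $O(\tau)$ matrices \eqref{transfer}. Expanding it in the $B_k$, with $|X_k|=1+O(|B_k|^2)$, we obtain up to this negligible error
\begin{equation}
 \sqrt{F/2}=\Big|\sum_kB_ke^{i\Phi_k}\Big|+O\Big(\big(\textstyle\sum_k|B_k|\big)^3\Big),\qquad \Phi_{k+1}-\Phi_k=\varphi_k+\varphi_{k+1},
 \label{first}
\end{equation}
with $\Phi_0=0$. By \Eqref{crude}, the half cycles with $b(k\pi)<a/2$ contribute $O(e^{-S(q,a)/\omega})$ in total if $c_0$ is small.

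In the other half cycles, \Eqref{p} reads $p=q+(-1)^kb(k\pi)\sin x+O(\eta^2(1+|k|))$. Since $\eta^2/\omega=L^{-2}$,
\begin{equation}
 B_k=\big[(-1)^k\cos\chi-i\sin\chi\big]\,e^{-\cS/\omega}\Big|_{t=k\pi/\omega}\;e^{O((1+|k|)/L^2)}.
 \label{Bk}
\end{equation}
As $\partial_b\cS<0$, this implies $|B_k|\le Ce^{-S(q,a)/\omega-ck^2/L^2}$. The cubic term in \Eqref{first} is thus $O(L^3e^{-3S/\omega})$, which is again admissible for small $c_0$.

The phases need more care, because their errors accumulate. Around $x_0=(k+\frac12)\pi$,
\[
 p(x_0+s)=q+(-1)^k\big[b(x_0)\cos s+b'(x_0)(s\cos s-\sin s)\big]+O(\eta^2).
\]
The reflection $s\to-s$ exchanges the two adjacent half cycles and leaves $\varphi_k+\varphi_{k+1}$ unchanged. It also reverses the term with $b'$, which therefore does not contribute at first order. Consequently $\omega(\varphi_k+\varphi_{k+1})=2\pi\cE(q,b(x_0))+O(\eta^2)$, and the midpoint rule gives
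\begin{equation}
 \Phi_k=2\int_0^{k\pi/\omega}\cE\,dt+O(|k|/L^2).
 \label{Phik}
\end{equation}
The errors in Eqs.~\eqref{Bk} and \eqref{Phik} add up to $O(e^{-S/\omega})$ for all $L\ge1$, since $\sum_k(1+|k|)L^{-2}e^{-ck^2/L^2}\le C$. This is what makes the result uniform in the pulse length.

At the same cost, we insert a smooth even cutoff that equals one for $b\ge0.7a$ and zero for $b\le0.6a$. Poisson summation then turns the sum over $k$ into $\sum_{\rm odd}I_n-i\sum_{\rm even}I_n$. With $\kappa=\omega t/L$ and $\nu(\kappa)=2\cE/\omega$,
\begin{equation}
 I_n=\frac L\pi\,e^{-S(q,a)/\omega}\int U_n(\kappa)\,e^{iL\phi_n(\kappa)}d\kappa,\qquad \phi_n=\int_0^\kappa(\nu-n)\,d\kappa' .
\end{equation}
Here $U_n$ is the cutoff times $T_n\,e^{[S(q,a)-\cS]/\omega}$. It is even in $\kappa$. Since $b=ae^{-\omega\kappa^2/2}$, it is $O(e^{-c\kappa^2})$ together with each of its derivatives. On its support, $-\nu'/\kappa$ lies between two positive constants, and the higher derivatives of $\nu$ are bounded.

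If $|d_n|\ge1/2$, then $|\phi_n'|+|\phi_n''|\ge c$. We split the integral smoothly into pieces of unit length. On the piece near $\kappa=j$, there are $O(1+|j|)$ values of $n$ with $\min|\nu-n|\le1$. For these, stationary phase has an error $O(L^{-3/2}e^{-cj^2})$. For all other $n$, two integrations by parts bound the piece by $CL^{-2}e^{-cj^2}/\min|\nu-n|^2$. Both errors are summable over $j$ and $n$. The stationary points $\pm t_n$ reproduce \Eqref{An} with
\[
 \Ai(-\zeta)=\pi^{-1/2}\zeta^{-1/4}\big[\cos\big(\tfrac23\zeta^{3/2}-\tfrac\pi4\big)+O(\zeta^{-3/2})\big].
\]
Those with $\omega d_n>c_1$ are negligible for small $c_0$. For $d_n\le-1/2$ there is no real stationary point. These $\cA_n$ are $O(L^{1/2}e^{-S/\omega+C|d_n|-cL|d_n|^{3/2}})$, so their sum also lies within the error of \Eqref{spectrum}.

At most one $n$ has $|d_n|<1/2$. For it we use the substitution of Chester, Friedman and Ursell \cite{CFU}. On a large fixed disk, $\phi_n=d_n\kappa-D\kappa^3/3+O(\omega\kappa^5)$. We solve
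\[
 \phi_n(\kappa)=\tilde d\,s-Ds^3/3
\]
for a number $\tilde d$ and an odd function $s(\kappa)$. The linearization at $s=\kappa$, $\tilde d=d_n$ is $(\delta s,\delta d)\mapsto(d_n-D\kappa^2)\delta s+\kappa\,\delta d$. By division with remainder, it has a uniformly bounded inverse on odd bounded holomorphic functions. The implicit function theorem thus gives a solution with $s=\kappa+O(\omega)$. Comparison of the critical values shows that $\zeta_n=L^{2/3}D^{-1/3}\tilde d$. The even function $U_n\,d\kappa/ds$ can be written as $u_0+(\tilde d-Ds^2)u_1(s)$, where $u_0$ is its value at the critical points. After an integration by parts, the term with $u_1$ contributes $O(1/L)$, as does the exterior of the disk. The constant term gives $2\pi u_0(LD)^{-1/3}\Ai(-\zeta_n)$. At the critical points $\nu'\,(d\kappa/ds)^2=-2Ds$, so that $I_n=\cA_n+O(e^{-S/\omega})$. This completes the proof of \Eqref{spectrum}.

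For later use, we note that $|\Ai(\zeta)|\le C|\zeta|^{-1/4}$ and the estimates above imply
\begin{equation}
 |\cA_n|\le CL^{1/2}|d_n|^{-1/4}\,e^{-S(q,a)/\omega-c|d_n|}.
 \label{envelope}
\end{equation}

\textit{Channel closing.}--Consider a window in which $(n\omega-2\cE(q,a))/\Gamma$ is bounded. By \Eqref{envelope}, the other channels are suppressed there by $L^{-1/6}$, and \Eqref{spectrum} reduces to
\begin{equation}
 F(q)=\frac{8\omega^2}{\Gamma^2}\,e^{-2\cS(q,a)/\omega}\Big[T_n^2\,\Ai^2\Big(\frac{n\omega-2\cE(q,a)}{\Gamma}\Big)+O(L^{-1/6})\Big].
 \label{airy}
\end{equation}
Let us scan the window by varying $\varepsilon$, or by varying $q$ at a fixed distance from $q=0$. The prefactor then changes by a fraction $O(L^{-2/3})$, and $T_n$ changes by $O(L^{-2/3})$. The largest value of $\Ai^2$ is attained at $-1.0188$. For $L\to\infty$ and $T_n$ bounded away from zero, the peak therefore lies at
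\begin{equation}
 \frac{n\omega}{2}=\cE(q,a)-[0.509\ldots+o(1)]\,\Gamma .
 \label{ati}
\end{equation}
This replaces \Eqref{model}. In particular, the main maximum of an odd channel reaches $q=0$ only when $M$ already exceeds $n\omega/2$ by $0.509\,\Gamma$.

The same formulas contain the kinds of substructure reported in \cite{KGA}. The factor $T_n$ has nodes near $q=\omega/2,3\omega/2,\dots$ for odd $n$, and near $q=0,\omega,\dots$ for even $n$. To leading order these do not move with the field strength. A peak that drifts across a node is cut in two, and the highest maximum jumps from one part to the other. Furthermore, a channel with $n\omega<2M$ is not empty. It is resonant at two real times on the flanks of the pulse, and their interference produces the oscillations of $\Ai(-\zeta_n)$.

\textit{Particle yield.}--We now consider sequences of pulses in the regime \eqref{regime} with $n\to\infty$ and $L\to\infty$. As in \cite{KGA}, we vary $\omega$ at fixed $\varepsilon$ and $\tau$. Let $\Delta=n\omega-2M$, with $M$ taken at the running frequency, and let $\Delta=0$ at $\omega=\omega_n$. We take $D$ and $\Gamma$ at $q=0$ and put
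\begin{equation}
 N_0=\frac{2\omega^2\tau}{\pi}\sqrt{\frac\mu D}\;e^{-2\cS(0,a)/\omega},\qquad \lambda=\frac{2\pi\sqrt{\mu\Gamma}}{\omega}.
\end{equation}
Near the threshold, $\Gamma$, $\mu$, $N_0$ and $\lambda$ are evaluated at $\omega_n$. The parameter $\lambda$ is of order $(n^2/\omega\tau)^{1/3}$.

For any sufficiently large fixed $R$, and uniformly for $|\Delta|\le R\Gamma$, we find
\begin{gather}
 \frac{N(\omega)-N(\omega_n)}{N_0}=P_\pm\Big(\frac\Delta\Gamma,\lambda\Big)+o(1),
 \label{shape}\\
 P_\pm(y,\lambda)=\int_{-\infty}^\infty(1\pm\cos\lambda v)\big[\Ai^2(y-v^2)-\Ai^2(-v^2)\big]dv ,\nonumber
\end{gather}
with the upper sign for odd $n$. If $\lambda\to\infty$, or if $\lambda\to0$ and $n$ is odd, the maximum of $N$ in this window lies at
\begin{equation}
 \frac{n\omega}{2}=M-\big[2^{-5/3}|x_{\rm G}|+o(1)\big]\,\Gamma\;\simeq\;M-0.232\Big(\frac{D}{\tau^2}\Big)^{1/3}.
 \label{odd}
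\end{equation}
Here $x_{\rm G}\simeq-0.7376$ is the first zero of the Scorer function $\Gi(x)=\pi^{-1}\int_0^\infty\sin(t^3/3+xt)\,dt$. If $\lambda\to0$ and $n$ is even, the maximum in the wider window $|\Delta|\le R\omega^2$ lies at
\begin{equation}
 \frac{n\omega}{2}=M+\Big[\frac{z_0^2}{8\pi^2}+o(1)\Big]\frac{\omega^2}{\mu}\;\simeq\;M+0.0273\,\frac{\omega^2}{\mu}.
 \label{even}
\end{equation}
Here $z_0\simeq1.467$ is the first positive root of $zY_1(z)=-2/\pi$, with $Y_1$ the Bessel function of the second kind.

To derive these results, we denote the scale of the window by $\rho$. Thus $\rho=\Gamma$ for Eqs.~\eqref{shape} and \eqref{odd}, and $\rho=\omega^2$ for \Eqref{even}. In both cases $\Gamma\le\rho=o(\omega)$. Since $d\Delta/d\omega=n+2D/\omega+O(\omega)$, we have $\omega/\omega_n=1+O(\rho)$ in the window. It suffices to treat subsequences along which $a$ and $\Delta/\rho$ converge. We will use van der Corput's lemma \cite{Stein}: if $|\phi''|\ge\Lambda$ on an interval, then $|\int fe^{i\phi}|\le8\Lambda^{-1/2}(\sup|f|+\int|f'|)$. This bound is insensitive to linear terms in $\phi$.

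Momenta $|q|>q_0$ contribute $o(N_0)$. This follows from the tail bound and from summing \Eqref{crude} over the half cycles, because $S_h$ grows linearly in $|q|$. For $|q|\le q_0$ we set $u=q/\sqrt{\mu\omega_n}$, so that $S(q,a)\ge S(0,a)+c\omega u^2$. By \Eqref{envelope}, the error term of \Eqref{spectrum} changes $N/N_0$ by $O(L^{-1/2})$. We divide the rest of the integral into three regions, using a small $\delta$ and a large $R'$.

(i) In the region $|u|\ge\delta$, \Eqref{envelope} bounds the integrand of $N/N_0$ by $Ce^{-cu^2}(\min_j|d_j|)^{-1/2}$. As $|\partial_ud_j|$ is of order $|u|$, this bound is uniformly integrable. At arbitrarily small cost, we may thus drop large $|u|$, large $|j-n|$, and neighborhoods of the zeros of the $d_j$. On what remains, $d_j\to u^2+n-j$ together with its derivatives. The channels with $d_j<0$ vanish in the limit, and the others oscillate with phases $\frac23L[D^{-1/2}d_j^{3/2}+o(1)]$. Sums of two such phases, and differences of two distinct ones, have limiting second derivatives with only isolated zeros. By van der Corput's lemma the corresponding terms vanish, with or without a factor $\cos(2\pi q/\omega)$. The terms containing only this factor vanish by the Riemann-Lebesgue lemma. The nonoscillating terms have a finite limit that does not depend on $\Delta/\rho$.

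For $|u|<\delta$, \Eqref{envelope} shows that all terms involving a channel $j\ne n$ contribute $O(\delta^{1/2})$. Expanding \Eqref{An}, we are left with the $q$ integral of
\begin{equation}
 \frac{\cA_n^2}{\pi N_0}=\frac{1\pm\cos2\chi}{\sqrt{\mu\Gamma}}\,\Ai^2(-\zeta_n)\Big[1+O\Big(\frac{q^2+\rho}{\omega}\Big)\Big].
 \label{inner}
\end{equation}
Here $2\chi=2\pi q/\omega_n+o(q)$ and $\Gamma\zeta_n=q^2/\mu-\Delta+O((q^2+\rho)^2)$. The last expansion may be differentiated, since $\Gamma\zeta_n$ is analytic in $q^2$ with uniform bounds.

(ii) For $|q|\ge R'\sqrt\rho$ and $|u|<\delta$, the asymptotic form of $\Ai$ turns \Eqref{inner} into
\[
 \frac{1\pm\cos(2\pi q/\omega_n)}{2\pi|q|}\Big[1+\sin\big(\tfrac43\zeta_n^{3/2}\big)\Big]+O\Big(\frac{\rho}{|q|^3}+\frac{|q|}{\omega}\Big)+o(1).
\]
The errors integrate to $O(R'^{-2}+\delta^2)+o(1)$. Because $\partial_q^2\zeta_n^{3/2}\ge c|q|\Gamma^{-3/2}$, the sine contributes $O(R'^{-3/2})$. The remaining term is independent of $\Delta$. Its integral diverges logarithmically along the sequence, so that $N/N_0\to\infty$ in the window.

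(iii) Up to the errors just listed, only $|q|<R'\sqrt\rho$ contributes to $N(\omega)-N(\omega_n)$. For $\rho=\Gamma$ and $v=q/\sqrt{\mu\Gamma}$, the integrand is $(1\pm\cos\lambda v)\Ai^2(\Delta/\Gamma-v^2)+o(1)$, uniformly in $v$. The estimates in (ii) also show that the integral $P_\pm$ converges uniformly in $\lambda$. Taking first $n\to\infty$ and then $R'\to\infty$, $\delta\to0$ proves \Eqref{shape}.

Let $P(y)$ be the integral $P_\pm$ without the cosine. Then $P_\pm\to P$ for $\lambda\to\infty$ and $P_+\to2P$ for $\lambda\to0$, uniformly for bounded $y$. We evaluate $P$ with the representation \cite{VS}
\[
 \Ai^2(x)=\frac{1}{2\pi^{3/2}}\re\int_0^\infty e^{i(t^3/12+xt+\pi/4)}\frac{dt}{\sqrt t}.
\]
We insert a factor $e^{-\epsilon v^2}$ and lift the $t$ contour to $\im t=\epsilon/2$, which makes the double integral absolutely convergent. The $v$ integral gives $\sqrt{\pi/(\epsilon+it)}$. On the ray $\arg t=\pi/6$ we can then let $\epsilon\to0$, with the result
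\begin{equation}
 P(y)=\frac1{2\pi}\re\int_0^\infty\frac{e^{iyt}-1}{t}\,e^{it^3/12}dt=-\frac12\int_0^{2^{2/3}y}\Gi(x)\,dx .
\end{equation}
Its maximum follows from standard facts \cite{DLMF}: $\Gi>0$ for $x\ge0$, $\Gi<\Bi$, $\Gi''=x\Gi-1/\pi$, and $\Gi/\Bi=\Gi'/\Bi'=1/3$ at the origin. Let $x_{\rm B}<0$ be the first zero of $\Bi$. On $(x_{\rm B},0)$ we have $\Gi'\Bi-\Gi\Bi'=\pi^{-1}\int_x^0\Bi>0$. Hence $\Gi$ changes sign exactly once there, at $x_{\rm G}$. For $x<x_{\rm B}$ we have $\int_x^{x_{\rm B}}\Gi<\int_x^{x_{\rm B}}\Bi\le0$, since by Sturm comparison the successive arches of $\Bi$ have decreasing areas. So $P$ has its unique global maximum at $2^{2/3}y=x_{\rm G}$, which proves \Eqref{odd}.

For even $n$ and $\lambda\to0$, we return to region (iii) with $\rho=\omega^2$. We put $s=2\pi q/\omega_n$ and $Z=4\pi^2\mu\Delta/\omega_n^2$, so that $\lambda^2\zeta_n=s^2-Z+o(1)$. As a density in $s$, \Eqref{inner} is bounded by $Cs^2|\lambda^2\zeta_n|^{-1/2}$, which is uniformly integrable even for $Z\to0$. It tends to zero for $s^2<Z$. For $s^2>Z$ its oscillations average out as in (i), leaving $(1-\cos s)/(2\pi\sqrt{s^2-Z})$. The integral is a standard representation of Bessel functions \cite{DLMF}. With $z=\sqrt{|Z|}$,
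\begin{equation}
 \frac{N(\omega)-N(\omega_n)}{N_0}=\frac{f(Z)-f(0)}{\pi}+o(1),\qquad
 f=\begin{cases}\frac\pi2Y_0(z)-\ln z,&Z>0,\\[2pt] -K_0(z)-\ln z,&Z<0.\end{cases}
\end{equation}
The function $f$ is continuous, with $f(0)\simeq-0.116$. For $Z<0$ it decreases with $z$, because $zK_1(z)<1$. For $Z>0$, the function $z\,df/dz=-\frac\pi2zY_1-1$ starts at zero and has the derivative $-\frac\pi2zY_0$. It thus increases up to the first zero of $Y_0$, at $0.894$, and decreases up to the second, at $3.958$. In this range it changes sign once, at $z_0$. For larger $z$, the bound $|Y_0|\le\sqrt{2/\pi z}$ gives $f<-0.7$. The unique global maximum is therefore at $Z=z_0^2$, which proves \Eqref{even}.

Finally, let $2M/\omega$ stay away from the integers. The argument in (i) then applies to all $u$, with $d_j=u^2-\xi_j+o(1)$ and $\xi_j=j-2M/\omega$. The nonoscillating terms are $\int_{d_j>0} e^{-s_1u^2-s_2d_j}\,du/(2\pi\sqrt{d_j})$, where $s_1=\mu\,\partial_q^2S$ and $s_2=-a\,\partial_aS/D$ are taken at $(0,a)$. The substitution $2u^2=\xi_j+|\xi_j|\cosh\vartheta$ gives
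\begin{equation}
 \frac N{N_0}=\sum_j\ell(\xi_j)+o(1),\qquad \ell(\xi)=\frac{e^{(s_2-s_1)\xi/2}}{2\pi}\,K_0\Big(\frac{s_1+s_2}{2}|\xi|\Big).
 \label{between}
\end{equation}
Thus $N/N_0$ is bounded between the thresholds and diverges in the windows considered above. Equation~\eqref{between} is what one obtains by averaging the periodic-field rate over the envelope, in the spirit of \cite{LMA}. Such an average puts a logarithmic singularity at $n\omega=2M$ and misses the shifts \eqref{odd} and \eqref{even}.

\textit{Discussion.}--The measured mass differs from $m_*$ for three reasons. The first is known from the periodic theory. The model uses $\langle w^2\rangle^{1/2}$, whereas $M\simeq\langle w\rangle$. The two are close for $\gamma\gtrsim1$, but their ratio tends to $\pi/\sqrt8\simeq1.11$ for small $\gamma$. The second is the duration of the pulse. Its effect decreases only like $\tau^{-2/3}$, which is slower than the bandwidth $1/\tau$. It also depends on the observable: the deficit at channel closing, \Eqref{ati}, is $2.19$ times that in \Eqref{odd}, for every $\gamma$. The third is the node of the even channels at $q=0$, whose effect does not decrease with $\tau$.

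For orientation, take $\gamma=1$ and $\tau=100/m$. Equation~\eqref{elliptic} gives $M\simeq1.216\,m$ and $0.232\,\Gamma\simeq0.008\,m$, while $m_*\simeq1.225\,m$. The pulse-length term is thus about as large as the whole difference between the model and the quasienergy.

A transverse momentum only replaces $m$ by $\sqrt{m^2+q_\perp^2}$. We may integrate \Eqref{between} over $q_\perp$, since \Eqref{envelope} provides an integrable logarithmic bound at the thresholds and \Eqref{crude} controls large $q_\perp$. The total pair density is
\begin{equation}
 N_{\rm tot}=\frac{\omega N_0}{4\pi(M-D)}\Big[\sum_j\int_0^\infty e^{-s_3z}\,\ell(\xi_j-z)\,dz+o(1)\Big],\qquad s_3=\frac{S-a\,\partial_aS}{M-D}.
\end{equation}
The limiting curve is continuous and rises through each threshold with a logarithmically infinite slope, so it has no maximum there. This is consistent with the numerical finding of \cite{Li} that the model \eqref{model} does not locate the peaks of the fully integrated yield.

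Our results are asymptotic. We have neither evaluated the constants in the error terms nor compared with numerical solutions, so the accuracy at $n=5$ or $7$, as used in \cite{KGA}, is not established here. For $\lambda$ of order one, the peak position has to be read off from \Eqref{shape}. The upper bound on $L$ excludes pulses long enough for Pauli blocking to matter. Spatial variations of the field, backreaction and the interaction between the produced particles are not part of the kinetic equations we started from.

\textit{Summary.}--We have solved the kinetic equations for a Gaussian pulse at large photon number and arbitrary fixed Keldysh parameter, with errors controlled uniformly in the number of cycles. Momentum peaks, channel closing and the peaks of the yield all refer to the same dressed mass, the quasienergy $M$ at the peak field strength. Each is displaced from it by its own calculable amount, given in Eqs.~\eqref{ati}, \eqref{odd} and \eqref{even}. Subtracting these shifts yields a mass that no longer depends on the observable, the pulse duration or the parity of the photon number.

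\begin{thebibliography}{99}
\bibitem{Harvey} C.~Harvey, T.~Heinzl, A.~Ilderton and M.~Marklund, Phys.\ Rev.\ Lett.\ {\bf 109}, 100402 (2012).
\bibitem{KGA} C.~Kohlf\"urst, H.~Gies and R.~Alkofer, Phys.\ Rev.\ Lett.\ {\bf 112}, 050402 (2014), arXiv:1310.7836.
\bibitem{Li} Z.~L.~Li, D.~Lu, B.~F.~Shen, L.~B.~Fu, J.~Liu and B.~S.~Xie, arXiv:1410.6284.
\bibitem{Olugh} O.~Olugh, arXiv:2612.06054.
\bibitem{APS} I.~A.~Aleksandrov, G.~Plunien and V.~M.~Shabaev, Phys.\ Rev.\ D {\bf 95}, 056013 (2017), arXiv:1701.01058.
\bibitem{KK} K.~Krajewska and J.~Z.~Kami\'nski, Phys.\ Rev.\ A {\bf 100}, 012104 (2019), arXiv:1811.07528.
\bibitem{BI} E.~Brezin and C.~Itzykson, Phys.\ Rev.\ D {\bf 2}, 1191 (1970).
\bibitem{Popov} V.~S.~Popov, Sov.\ Phys.\ JETP {\bf 34}, 709 (1972); JETP Lett.\ {\bf 18}, 255 (1973).
\bibitem{NN} N.~B.~Narozhny and A.~I.~Nikishov, Sov.\ Phys.\ JETP {\bf 38}, 427 (1974).
\bibitem{Mocken} G.~R.~Mocken, M.~Ruf, C.~M\"uller and C.~H.~Keitel, Phys.\ Rev.\ A {\bf 81}, 022122 (2010).
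\bibitem{Otto} A.~Otto, D.~Seipt, D.~Blaschke, B.~K\"ampfer and S.~A.~Smolyansky, Phys.\ Lett.\ B {\bf 740}, 335 (2015).
\bibitem{Baksheev} A.~I.~Baksheev, V.~A.~Bokhan, A.~Kudlis and I.~A.~Aleksandrov, arXiv:2605.18027.
\bibitem{Lozanov} K.~D.~Lozanov, arXiv:2612.35242.
\bibitem{DD} C.~K.~Dumlu and G.~V.~Dunne, Phys.\ Rev.\ Lett.\ {\bf 104}, 250402 (2010); Phys.\ Rev.\ D {\bf 83}, 065028 (2011).
\bibitem{Taya} H.~Taya, T.~Fujimori, T.~Misumi, M.~Nitta and N.~Sakai, JHEP {\bf 03}, 082 (2021), arXiv:2010.16080.
\bibitem{FLB} F.~Fillion-Gourdeau, E.~Lorin and A.~D.~Bandrauk, Phys.\ Rev.\ A {\bf 86}, 032118 (2012), arXiv:1207.4742.
\bibitem{JMP} A.~Joye, G.~Mileti and Ch.-Ed.~Pfister, Phys.\ Rev.\ A {\bf 44}, 4280 (1991).
\bibitem{NF} N.~B.~Narozhny and M.~S.~Fofanov, JETP {\bf 83}, 14 (1996).
\bibitem{Seipt} D.~Seipt, A.~Surzhykov, S.~Fritzsche and B.~K\"ampfer, New J.\ Phys.\ {\bf 18}, 023044 (2016).
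\bibitem{Malakhov} M.~P.~Malakhov {\it et al.}, arXiv:2606.22427.
\bibitem{QKT} S.~M.~Schmidt {\it et al.}, Int.\ J.\ Mod.\ Phys.\ E {\bf 7}, 709 (1998); J.~C.~R.~Bloch {\it et al.}, Phys.\ Rev.\ D {\bf 60}, 116011 (1999).
\bibitem{GG} C.~G\'erard and A.~Grigis, J.\ Differential Equations {\bf 72}, 149 (1988).
\bibitem{Watanabe} T.~Watanabe, Hiroshima Math.\ J.\ {\bf 36}, 443 (2006).
\bibitem{CFU} C.~Chester, B.~Friedman and F.~Ursell, Proc.\ Cambridge Philos.\ Soc.\ {\bf 53}, 599 (1957).
\bibitem{Stein} E.~M.~Stein, {\it Harmonic Analysis} (Princeton University Press, 1993), Chap.~VIII.
\bibitem{VS} O.~Vall\'ee and M.~Soares, {\it Airy Functions and Applications to Physics} (Imperial College Press, 2004).
\bibitem{DLMF} F.~W.~J.~Olver {\it et al.} (eds.), {\it NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Sec.~9.12 and Chap.~10.
\bibitem{LMA} T.~Heinzl, B.~King and A.~J.~MacLeod, Phys.\ Rev.\ A {\bf 102}, 063110 (2020), arXiv:2004.13035.
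\end{thebibliography}

\end{document}
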